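\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{corb}{Corollary B}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\bZ}{\mathbf Z}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bF}{\mathbf F}
\newcommand{\cX}{\mathcal X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\NK}{NK}
\DeclareMathOperator{\NIL}{NIL}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Bass Nil Groups]{Induction for Bass Nil Groups by Counting Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hambleton and L\"uck proved that, for a finite group $G$, the localized Bass
Nil-groups $\NK_n(RG)_{(p)}$ are generated by twisted induction from
$p$-subgroups followed by Verschiebung maps. We give a short proof, for every
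ring $R$ and every $n\in\bZ$. It combines a count of fixed points with an
induction on the degree of nilpotence, and needs neither Dress induction nor
the Bass--Heller--Swan decomposition.
\end{abstract}

\maketitle

\section{Introduction}\label{one}

Let $R$ be a unital ring and $G$ a finite group. The subject of this note is a
generation theorem for the Bass Nil-groups
$$\NK_n(RG)=\ker\bigl(K_n(RG[s])\xrightarrow{\,s\mapsto 0\,}K_n(RG)\bigr),
\qquad n\in\bZ.$$
For a ring $A$, let $\NIL(A)$ be the exact category of pairs $(Q,f)$, where $Q$
is a finitely generated projective $A$-module and $f$ is a nilpotent
endomorphism of $Q$. The maps in the theorem are defined through the standard
identification $\NK_n(A)=\widetilde K_{n-1}(\NIL(A))$ (see
\cite[Chap.~XII]{bass}, \cite{grayson}).

Fix a prime $p$, and call a group element \emph{$p$-regular} if its order is
prime to $p$. Given a $p$-subgroup $P\subseteq G$, possibly trivial, write
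$C_G^\perp(P)$ for the set of $p$-regular elements centralizing $P$. Each
$g\in C_G^\perp(P)$ determines a twisted induction map
$\phi(P,g)\colon\NK_n(RP)\to\NK_n(RG)$, coming from the functor
$$(Q,f)\longmapsto
\bigl(RG\otimes_{RP}Q,\ \ c\otimes y\mapsto cg\otimes f(y)\bigr).$$
Let $I(g)$ consist of the integers $k\ge1$ all of whose prime factors divide
the order of $g$, and let $V_k$ be the Verschiebung (see Section~\ref{two}).

\begin{thma}[Hambleton--L\"uck \cite{hl}]
For every unital ring $R$, finite group $G$, prime $p$ and $n\in\bZ$, the map
$$\Phi=\bigl(V_k\circ\phi(P,g)\bigr)\colon
\bigoplus_{(P,g,k)}\NK_n(RP)\longrightarrow\NK_n(RG)$$
becomes surjective on localizing at $p$. Here $P$ runs over the $p$-subgroups
of $G$, $g$ over $C_G^\perp(P)$, and $k$ over $I(g)$.
\end{thma}

In \cite{hl} the maps with a common $P$ are written as a formal sum $\Phi_P$.
The assertion there, as here, is that the images of the individual maps
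generate (compare \cite[Example 5.1]{hl}). Now $\phi(P,g)$ factors through
induction from the $p$-elementary group $\la g\ra\times P$, and $V_k$ commutes
with induction. So Theorem A has the following consequence.

\begin{corb}[\cite{hl}]
For every $n\in\bZ$, the group $\NK_n(RG)_{(p)}$ is generated by elements
induced from $p$-elementary subgroups of $G$.
\end{corb}

The proof in \cite{hl} embeds $\NK_n(RG)$ in $K_n(R[G\times\bZ])$ and applies
Dress induction \cite{dress} to a quotient $G\times\bZ/N$, where $N$ depends on
the element under consideration. It analyzes the $p$-hyperelementary subgroups
of this quotient and their preimages. It then carries transfers, inductions and
twists back through the Bass--Heller--Swan decomposition, using theorems of
Stienstra \cite{stienstra}. L\"uck's extension to twisted Nil-groups
\cite{lueck} also passes through hyperelementary induction, and we know of no
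other proof. Theorem A has recently been used by Chinburg, Pappas and Taylor
\cite{cpt} to show that $\NK_n(\bZ G)$ has finite exponent.

Our proof stays in the category $\NIL(RG)$. We filter $\NK_n(RG)$ by subgroups
$0=N_1\subseteq N_2\subseteq\cdots$ according to the degree of nilpotence. By
counting fixed points in some explicit finite sets, we find an integer $d$
prime to $p$ such that
\begin{equation}\label{key}
d\cdot N_h\ \subseteq\ \sum_{(P,g)}\im\phi(P,g)
\ +\sum_{q\text{ prime}}V_q(N_{h-1})\qquad(h\ge2).
\end{equation}
The theorem follows by induction on $h$. No induction theorem is quoted, and
the only facts needed about the $K$-theory of exact categories are additivity
and compatibility with increasing unions.

Several of the ideas come from earlier work. Farrell \cite{farrell} exploited
the vanishing of high Frobenius maps on a given element. The use of the Swan
ring of an auxiliary finite group follows Farrell--Hsiang \cite{fh} and
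\cite{hl}; see also Harmon \cite{harmon}. We let this ring act by an
equivariant form of the pairing of Bloch and Stienstra (see \cite{stienstra},
\cite{weibel}). The counting argument is modelled on the proofs of Brauer's
induction theorem by Brauer--Tate \cite{bt} and Banaschewski \cite{ban}. What
we add is the inclusion \eqref{key} and its direct derivation. The classical
lemmas used along the way are credited where they occur, and are proved in full.

\section{Bass Nil-groups}\label{two}

As in \cite[\S2]{hl}, the maps $V_k$ and $\phi(P,g)$ are defined in degrees
$n\le0$ by means of the suspension ring, through the natural identifications
$\NK_n(A)=\NK_{n+1}(\Sigma A)$ and $\Sigma(RG)=(\Sigma R)G$. Thus Theorem A for
$(R,n)$ is Theorem A for $(\Sigma R,n+1)$, and \emph{we assume from now on that
$n\ge1$}. Then $\NK_n(A)$ is the cokernel of the map
$K_{n-1}(A)\to K_{n-1}(\NIL(A))$ induced by $Q\mapsto(Q,0)$.

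We use two results of Quillen \cite[\S\S2--3]{quillen}.
\begin{enumerate}
\item[(i)] $K$-groups commute with filtered colimits of exact categories.
\item[(ii)] (Additivity) If $0\to E'\to E\to E''\to0$ is an exact sequence of
exact functors, then $E_*=E'_*+E''_*$ on $K$-groups.
\end{enumerate}

For endomorphisms $a_1,\dots,a_k$ of a module $Q$, define the weighted cyclic
shift $S(a_1,\dots,a_k)$ on $Q^k$ by
$$(y_1,\dots,y_k)\longmapsto(a_ky_k,\ a_1y_1,\ \dots,\ a_{k-1}y_{k-1}).$$
The \emph{Frobenius} and \emph{Verschiebung} endomorphisms of $\NK_n(A)$ come
from the functors
$$F_k(Q,f)=(Q,f^k),\qquad V_k(Q,f)=\bigl(Q^k,S(1,\dots,1,f)\bigr).$$
If $(Q,f)$ is viewed as an $A[s]$-module, then $V_k$ is extension of scalars
along $s\mapsto s^k$. In particular $V_jV_k=V_{jk}$.

For $h\ge1$, let $\NIL_h(A)$ be the exact category of pairs $(Q,f)$ with
$f^h=0$, and let $N_h\subseteq\NK_n(A)$ be the image of $K_{n-1}(\NIL_h(A))$.

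\begin{lemma}\label{filtration}
We have $N_1=0$ and $\bigcup_hN_h=\NK_n(A)$. If $h,k\ge2$, then
$F_k(N_h)\subseteq N_{h-1}$.
\end{lemma}

\begin{proof}
The first claim holds by definition, and the second by (i). For the third,
$k(h-1)\ge h$, so $f^h=0$ implies $(f^k)^{h-1}=0$.
\end{proof}

The identities in the next two lemmas are forms of the usual projection
formulas for $V_k$ and $F_k$ (see \cite{stienstra}, \cite{weibel}). We deduce
the first from the trace property of reduced $K$-theory, which says that
$\alpha\beta$ and $\beta\alpha$ have the same class. For this property in $K_0$,
see \cite[\S8]{bs} and \cite{acmps}.

\begin{lemma}\label{shift}
The functor $(Q,f)\mapsto\bigl(Q^k,S(f,\dots,f)\bigr)$ induces $V_kF_k$ on
$\NK_n(A)$.
\end{lemma}

\begin{proof}
Put $E=Q^k$ and $S_j=S(1,\dots,1,f^j,f,\dots,f)$, with $f^j$ in position $j$.
Each $S_j$ is nilpotent, since $S_j^k=\diag(f^k,\dots,f^k)$. The functor in the
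statement is $(E,S_1)$, and $V_kF_k$ is $(E,S_k)$. It therefore suffices to
compare $S_j$ with $S_{j+1}$ for $1\le j<k$.

Let $\alpha$ be the diagonal matrix with $f^j$ in position $j+1$ and $1$
elsewhere, and let $\beta=S(1,\dots,1,f,\dots,f)$ with $j$ initial ones. Then
$\alpha\beta=S_j$ and $\beta\alpha=S_{j+1}$. Define
$\theta(y,z)=(\beta\alpha y,\alpha y)$ on $E\oplus E$. There are exact
sequences, natural in $(Q,f)$,
\begin{gather*}
0\to(E,0)\xrightarrow{\ z\mapsto(0,z)\ }(E\oplus E,\theta)
\xrightarrow{\ (y,z)\mapsto y\ }(E,\beta\alpha)\to0,\\
0\to(E,\alpha\beta)\xrightarrow{\ z\mapsto(\beta z,z)\ }(E\oplus E,\theta)
\xrightarrow{\ (y,z)\mapsto y-\beta z\ }(E,0)\to0.
\end{gather*}
In particular $\theta$ is nilpotent. By additivity, $(E,\alpha\beta)$ and
$(E,\beta\alpha)$ induce the same map.
\end{proof}

The next argument also appears at the end of \cite[\S4]{hl}.

\begin{lemma}\label{stable}
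Let $q$ be a prime. Then $V_q\,\phi(P,g^q)=\phi(P,g)\,V_q$ for all
$g\in C_G^\perp(P)$, and $V_q(\im\Phi)\subseteq\im\Phi$.
\end{lemma}

\begin{proof}
On $RG\otimes_{RP}Q$ write $\rho(c\otimes y)=cg\otimes y$, and abbreviate
$1\otimes f$ to $f$. The two composite functors equip $(RG\otimes_{RP}Q)^q$ with
$S(1,\dots,1,\rho^qf)$ and $S(\rho,\dots,\rho,\rho f)$, respectively. The matrix
$\diag(1,\rho,\dots,\rho^{q-1})$ is a natural isomorphism from the first to the
second.

Now let $k\in I(g)$ and consider $V_qV_k\,\phi(P,g)=V_{qk}\,\phi(P,g)$. If $q$
divides the order of $g$, then $qk\in I(g)$. Otherwise $g=b^q$ for a generator
$b$ of $\la g\ra$, and the map equals $V_k\,\phi(P,b)\,V_q$, where
$b\in C_G^\perp(P)$ and $k\in I(b)$. In both cases its image lies in $\im\Phi$.
\end{proof}

\section{Permutation lattices for $G\times\bZ/\ell$}\label{three}

Let $\ell$ be the largest divisor of $|G|$ prime to $p$. Let $T=\la t\ra$ be
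cyclic of order $\ell$, and set $\Gamma=G\times T$. We denote by $\cX$ the
following collection of finite $\Gamma$-sets.
\begin{itemize}
\item For each $p$-regular $g\in G$, choose a Sylow $p$-subgroup $P_g$ of the
centralizer $C_G(g)$. Let $X_g=G/P_g$, with $G$ acting by left translation and
$t\cdot cP_g=cgP_g$. This is well defined because $g$ centralizes $P_g$ and
$g^\ell=1$.
\item For each prime $q\mid\ell$, let $Y_q=T/\la t^q\ra$, with $G$ acting
trivially.
\end{itemize}

\begin{lemma}\label{count}
For every $\gamma\in\Gamma$ there is an $X\in\cX$ such that the number
$|X^\gamma|$ of fixed points of $\gamma$ is prime to $p$.
\end{lemma}

\begin{proof}
Write $\gamma=u\gamma'$ as a product of two powers of $\gamma$, with $u$ of
$p$-power order and $\gamma'$ $p$-regular. The $p$-group $\la u\ra$ acts on
$X^{\gamma'}$ with fixed set $X^\gamma$, so
$|X^\gamma|\equiv|X^{\gamma'}|\pmod p$. We may therefore assume that
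$\gamma=(a,t^m)$ with $a$ $p$-regular.

If some prime $q$ divides both $m$ and $\ell$, then $\gamma$ fixes all $q$
points of $Y_q$, and $q\ne p$.

Otherwise $m$ is prime to the order of $a$, so $g^m=a^{-1}$ for some generator
$g$ of $\la a\ra$. Then $\gamma$ sends $cP_g\in X_g$ to $aca^{-1}P_g$, and so
fixes it exactly when $c^{-1}ac\in P_g\,a$. Since $a$ centralizes $P_g$, the only
$p$-regular element of $P_g\,a$ is $a$. Hence the condition says that
$c\in C_G(a)=C_G(g)$. Thus $|X_g^\gamma|=[C_G(g):P_g]$, which is prime to $p$.
\end{proof}

A \emph{lattice} is a $\bZ\Gamma$-module which is finitely generated and free
over $\bZ$. The \emph{Swan ring} $\Sw(\Gamma)$ is the Grothendieck group of
lattices, with relations from all short exact sequences. It is a commutative
ring under $\otimes=\otimes_\bZ$, and taking characters is a ring homomorphism
to the ring of functions $\Gamma\to\bZ$. For a finite $\Gamma$-set $X$, the class
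$[X]$ of the permutation lattice $\bZ[X]$ has character
$\gamma\mapsto|X^\gamma|$.

\begin{lemma}[Swan \cite{swan1}, \cite{swan2}]\label{swan}
If $z\in\Sw(\Gamma)$ has character zero, then $z^2=0$.
\end{lemma}

\begin{proof}
Any $\bZ\Gamma$-module $D$ of finite order is a quotient $L/L'$ of lattices. Put
$\delta(D)=[L]-[L']$. If also $D=L_1/L_1'$, then the lattice $L\times_DL_1$ has
class $[L]+[L_1']=[L_1]+[L']$, so $\delta(D)$ is well defined. Taking preimages
in $L$ of submodules of $D$ shows that $\delta$ is additive on short exact
sequences. Moreover $\delta(D)[M]=\delta(D\otimes M)$ for every lattice $M$.

Write $z=[L]-[L']$. Since $\bQ\otimes L\cong\bQ\otimes L'$, we may take $L'$ to
be a sublattice of $L$ with finite quotient $D$. Then $z=\delta(D)$, and it
suffices to show that $\delta(W)z=0$ for each composition factor $W$ of $D$.
Such a $W$ is killed by a prime $q$. The snake lemma for multiplication by $q$
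gives an exact sequence
$$0\to\ker(q\colon D\to D)\to L'/qL'\to L/qL\to D/qD\to0.$$
The outer terms have the same composition factors, being the kernel and
cokernel of an endomorphism of $D$. Hence so do $L'/qL'$ and $L/qL$. Applying the
exact functor $W\otimes_{\bF_q}-$, we find that $W\otimes L'$ and $W\otimes L$
also have the same composition factors. Therefore
$\delta(W)z=\delta(W\otimes L)-\delta(W\otimes L')=0$.
\end{proof}

\begin{corollary}\label{unit}
The ideal $J\subseteq\Sw(\Gamma)$ generated by the classes $[X]$, $X\in\cX$,
contains an integer $d$ prime to $p$.
\end{corollary}

\begin{proof}
For each $\gamma\in\Gamma$, use Lemma~\ref{count} to choose $X(\gamma)\in\cX$
such that $d_\gamma=|X(\gamma)^\gamma|$ is prime to $p$. The element
$$z=\prod_{\gamma\in\Gamma}\bigl(d_\gamma-[X(\gamma)]\bigr)$$
has character zero, so $z^2=0$. Modulo $J$, this reads
$\prod_\gamma d_\gamma^2\equiv0$.
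\end{proof}

\section{The Proof of Theorem A}\label{four}

For a lattice $L$ and an object $(Q,f)$ of $\NIL(RG)$, put
$$L\otimes(Q,f)=(L\otimes Q,\ t\otimes f),$$
where $G$ acts diagonally and $R$ acts on $Q$. The module $L\otimes Q$ is
finitely generated projective, because $L\otimes RG$ is free on any $\bZ$-basis
of $L\otimes1$. The map $t\otimes f$ is $RG$-linear, because $t$ commutes with
$G$. This construction is exact in each variable, is associative and unital up
to natural isomorphism, and preserves the condition $f^h=0$. By additivity it
makes $\NK_n(RG)$ a module over $\Sw(\Gamma)$, and each $N_h$ a submodule.

\begin{lemma}\label{action}
Let $x\in\NK_n(RG)$.
\begin{enumerate}
\item[(a)] $[Y_q]\cdot x=V_qF_q(x)$ for each prime $q\mid\ell$.
\item[(b)] $[X_g]\cdot x\in\im\phi(P_g,g)$ for each $p$-regular $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\bZ[Y_q]\otimes(Q,f)=\bigl(Q^q,S(f,\dots,f)\bigr)$, so
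Lemma~\ref{shift} applies.

(b) Write $P=P_g$. The action of $g$ on $Q$ commutes with $RP$ and with $f$.
Hence $(Q,f)\mapsto(Q|_{RP},\,g^{-1}f)$ is an exact functor
$\NIL(RG)\to\NIL(RP)$. It preserves zero endomorphisms, and so induces a map
$\psi\colon\NK_n(RG)\to\NK_n(RP)$. The natural $RG$-isomorphism
$$RG\otimes_{RP}Q\longrightarrow\bZ[G/P]\otimes Q,\qquad
c\otimes y\longmapsto cP\otimes cy\quad(c\in G)$$
sends $cg\otimes g^{-1}f(y)$ to $cgP\otimes cf(y)=(t\otimes f)(cP\otimes cy)$.
Therefore $[X_g]\cdot x=\phi(P,g)(\psi(x))$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Corollary~\ref{unit}, there are elements $v_g,w_q\in\Sw(\Gamma)$ such that
$$d=\sum_g[X_g]\,v_g+\sum_{q}[Y_q]\,w_q$$
is an integer prime to $p$. Let $x\in N_h$ with $h\ge2$. By
Lemma~\ref{action}(a),
$$dx=\sum_g[X_g]\cdot(v_gx)+\sum_qV_qF_q(w_qx).$$
The terms of the first sum lie in the groups $\im\phi(P_g,g)$ by
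Lemma~\ref{action}(b). In the second sum $w_qx\in N_h$, so
$F_q(w_qx)\in N_{h-1}$ by Lemma~\ref{filtration}. This proves \eqref{key}.

We claim that $d^{\,h-1}N_h\subseteq\im\Phi$ for all $h\ge1$. This holds for
$h=1$ because $N_1=0$. For $h\ge2$, the inclusion \eqref{key}, the inductive
hypothesis and Lemma~\ref{stable} give
$$d^{\,h-1}N_h\ \subseteq\ \im\Phi+\sum_qV_q\bigl(d^{\,h-2}N_{h-1}\bigr)
\ \subseteq\ \im\Phi.$$
Since the $N_h$ exhaust $\NK_n(RG)$ and $d$ is prime to $p$, the map $\Phi$ is
surjective after localization at $p$.
\end{proof}

\section{Examples}

Two small cases illustrate Section~\ref{three}. The first shows why the factor
$T$ leads to elementary rather than hyperelementary subgroups.

\begin{example}
Let $G$ be the symmetric group on three letters and $p=2$, so that $G$ is
$2$-hyperelementary but not $2$-elementary. A $3$-cycle $a$ has $0$ or $2$ fixed
points on $G/H$ for every proper subgroup $H$. These $G$-sets therefore generate
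an ideal of $\Sw(G)$ containing no odd integer. In $\Gamma=G\times T$, the element
$(a,t)$ acts on $X_{a^{-1}}=G$ by conjugation and has three fixed points. The
element $(a,1)$ has three fixed points on $Y_3$, and the term involving $Y_3$ is
absorbed by the induction on $h$.
\end{example}

\begin{example}
Let $G$ be cyclic of prime order $q\ne p$. Then $\Gamma\cong\bZ/q\times\bZ/q$,
and $\cX$ consists of the $q+1$ quotients of $\Gamma$ of order $q$. The element
$$w=\sum_{g\in G}[X_g]+[Y_q]-[X_1][Y_q]\ \in\ J$$
has constant character $q$; this is the classical Brauer relation for $\Gamma$.
Hence $(q-w)^2=0$, and one can take $d=q^2$ in \eqref{key}.
\end{example}

\end{document}
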